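\documentclass{elsart}
\usepackage{amsmath,amssymb,amsfonts}

\newcommand{\trace}{\mathop{\rm Tr}\nolimits}
\newcommand{\diag}{\mathop{\rm diag}\nolimits}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\begin{document}
\begin{frontmatter}
\title{Araki-Lieb-Thirring inequalities on arbitrary intervals, for two functions and for individual eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Audenaert determined the non-decreasing functions $f$ on $[0,x_0)$ for which
$$
\lambda(f(A)f(B))\prec_{w(\log)} f^2(\lambda^{1/2}(AB)).
$$
I solve this problem on an arbitrary interval of positive numbers, where his condition $xf'(x)\le f(x)$ is no longer necessary. The inequality holds if and only if $f$ is geometrically concave and
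$$
\frac{f(x)-f(a)}{f(x)+f(a)}\le\frac{af'(a)}{f(a)}\,\frac{x-a}{x+a}
$$
for all $x$, at every point $a$ where $af'(a)>f(a)$. Imposing this condition at all points characterises the much stronger inequality between individual eigenvalues. I also find the exact class for the reversed inequality. It is larger than was stated earlier and contains all power series with non-negative coefficients. These results are special cases of a theorem for products $f(A)g(B)$ with the optimal bound, in which $2\times2$ matrices decide validity in every dimension. The inequality between individual eigenvalues is characterised for non-monotone $f$ as well.
\end{abstract}
\end{frontmatter}

\section{Introduction}
Let $A$ and $B$ be positive definite $n\times n$ matrices, and list eigenvalues as $\lambda_1\ge\ldots\ge\lambda_n$. By the Araki-Lieb-Thirring (ALT) inequality \cite{araki,lieb},
\begin{equation}\label{eq:ALT}
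\prod_{j=1}^k\lambda_j(A^qB^q)\le\prod_{j=1}^k\lambda_j^q(AB),\qquad 0<q\le1,\quad 1\le k\le n.
\end{equation}
The opposite inequality holds for $q\ge1$, and for $k=n$ the two sides are equal.

Audenaert \cite{aud} asked which functions can take the place of the powers. With the abbreviation $s_j=\lambda_j^{1/2}(AB)$, his inequality reads
\begin{equation}\label{eq:U}
\prod_{j=1}^k\lambda_j(f(A)f(B))\le\prod_{j=1}^k f^2(s_j),\qquad 1\le k\le n.\tag{U}
\end{equation}
The factors on the right are taken in the order of the $s_j$, as in the proofs in \cite{aud}. The case $A=B$, $k=1$ then forces $f$ to be non-decreasing. The scalar case forces the following property, which goes back to Montel \cite{montel}.
\begin{definition}
A continuous positive function $f$ on an interval $I\subseteq(0,\infty)$ is \emph{geometrically concave} if $f(x)f(y)\le f^2(\sqrt{xy})$ on $I$, that is, if $\log f(e^y)$ is concave in $y$. It is \emph{geometrically convex} if $1/f$ is geometrically concave.
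\end{definition}
Theorem 1 of \cite{aud} says that, on a domain $[0,x_0)$, inequality (U) holds exactly for the class $\cA$ of geometrically concave functions with $0\le xf'(x)\le f(x)$. Theorem 2 of \cite{aud} says that the reversed inequality holds exactly for the class $\cB$ of geometrically convex functions with $xf'(x)\ge f(x)$.

The ALT inequality has since been extended to log-convexity theorems by Bourin and Lee \cite{BL} and Hiai \cite{hiai16,hiai24}, and to several matrices in \cite{SBT,HKT}. Those results concern powers. As far as I know, the classes $\cA$ and $\cB$ have not been enlarged.

Here I characterise (U) and its reverse for non-decreasing functions on every interval. This brings in functions of arbitrarily steep growth, such as $\log x$ near $x=1$. It also shows that the `only if' part of Theorem 2 of \cite{aud}, as stated in the arXiv version, is incorrect. I further allow different functions of $A$ and $B$, and I characterise two companions of (U):
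\begin{align}
\prod_{j=k}^n\lambda_j(f(A)f(B))&\le\prod_{j=k}^n f^2(s_j),&&1\le k\le n,\tag{L}\\
\lambda_j(f(A)f(B))&\le f^2(s_j),&&1\le j\le n.\tag{E}
\end{align}
The letters stand for upper products, lower products and each eigenvalue. Inequality (E) implies the other two. It was observed in \cite{aud} for $f(x)=\min(x,1)$.

The test matrices in the necessity proof are adapted from \cite{aud}. The sufficiency proof is different. It compares $f$, separately for each eigenvalue, with a tangent power or a tangent M\"obius function. Tangent lines play a similar role for additive inequalities (see \cite{AB}), and inertia arguments like the one below are familiar from Hua's matrix inequality \cite{PSWZ}.

Section \ref{sec:main} contains the statements, Section \ref{sec:proof} the proofs, and Section \ref{sec:app} two applications.

\section{Main Results}\label{sec:main}
From now on $I$ and $J$ are subintervals of $(0,\infty)$ with non-empty interior, and $f$ and $g$ are continuous and positive. An inequality is said to \emph{hold} if it is true for all $n$ and all matrices with spectra in the relevant domains. Note that $s_j\in I$ if $A$ and $B$ have spectra in $I$, because $\lambda_n(A)\lambda_n(B)\le\lambda_j(AB)\le\lambda_1(A)\lambda_1(B)$. I write
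$$
z(x)=\frac{x-1}{x+1}.
$$
\begin{definition}
A \emph{regular point} of $f$ is an interior point $a$ of its domain at which $f$ is differentiable. The \emph{slope} there is $p_f(a)=af'(a)/f(a)$. The function satisfies the \emph{M\"obius condition} at $a$ if
\begin{equation}\label{eq:M}
z\big(f(x)/f(a)\big)\le p_f(a)\,z(x/a)\qquad\text{for all }x\in I.
\end{equation}
\end{definition}

The central result for one function is as follows.
\begin{theorem}\label{th:one}
Let $f$ be non-decreasing on $I$. Each of {\rm(U)}, {\rm(L)} and {\rm(E)} requires $f$ to be geometrically concave. If it is, then:
\begin{itemize}
\item[(a)] {\rm(U)} holds if and only if \eqref{eq:M} holds at every regular point with $p_f(a)>1$;
\item[(b)] {\rm(L)} holds if and only if \eqref{eq:M} holds at every regular point with $p_f(a)<1$;
\item[(c)] {\rm(E)} holds if and only if \eqref{eq:M} holds at every regular point.
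\end{itemize}
Each inequality holds as soon as it is true for $n=2$. Moreover, {\rm(U)} and {\rm(L)} together imply {\rm(E)}.
\end{theorem}
For $f\in\cA$ the condition in (a) is empty. If $\inf I=0$ and $p_f(a)>1$, then $f(x)\to0$ as $x\to0$, and \eqref{eq:M} gives the contradiction $-1\le-p_f(a)$. So Theorem 1 of \cite{aud} is the case $\inf I=0$ of part (a).

\begin{theorem}\label{th:rev}
Let $g$ be non-decreasing on $I$. The inequality
\begin{equation}\label{eq:R}
\prod_{j=1}^k g^2(s_j)\le\prod_{j=1}^k\lambda_j(g(A)g(B)),\qquad 1\le k\le n,
\end{equation}
holds if and only if $g$ is geometrically convex and, at every regular point with $p_g(a)<1$,
\begin{equation}\label{eq:Mrev}
z\big(g(x)/g(a)\big)\ge p_g(a)\,z(x/a)\qquad\text{for all }x\in I.
\end{equation}
\end{theorem}
A continuous geometrically convex function on $[0,x_0)$ is either identically zero, or positive on $(0,x_0)$ and non-decreasing. Theorem \ref{th:rev} therefore settles the reversed problem of \cite{aud} completely. If $g(0)=0$, letting $x\to0$ in \eqref{eq:Mrev} returns the class $\cB$. If $g(0)>0$ there are many more solutions, as the following sufficient conditions show.

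\begin{corollary}\label{cor:easy}
Let $f$ and $g$ be non-decreasing, with $f$ geometrically concave and $g$ geometrically convex.
\begin{itemize}
\item[(a)] If $f$ is concave, {\rm(U)} holds. If $1/f(1/x)$ is convex, {\rm(L)} holds. If both are the case, {\rm(E)} holds.
\item[(b)] If $g$ is convex, \eqref{eq:R} holds.
\end{itemize}
\end{corollary}
For example, (U) holds for $\log x$ on $(1,\infty)$, although its slope $1/\log x$ is unbounded. Inequality \eqref{eq:R} holds for every non-zero power series with non-negative coefficients, on its interval of convergence. This includes $1+x$ and $e^x$, neither of which is in $\cB$.

Next, let $f$ be defined on $I$ and $g$ on $J$. The scalar case shows that no bound for $\lambda(f(A)g(B))$ in terms of $\lambda(AB)$ can use a function smaller than
$$
h(t)=\max\{f(x)g(y):\ x\in I,\ y\in J,\ xy=t\},\qquad t\in IJ.
$$
Call $(a,b)$ a \emph{contact pair} for $t$ if it attains this maximum. Given a contact pair, call $x\in I$ \emph{active} if $(x-a)(f(x)-f(a))>0$, and $y\in J$ active if $(y-b)(g(y)-g(b))>0$. For a regular point $t$ of $h$ with slope $p=p_h(t)>0$, the counterpart of the M\"obius condition is
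\begin{equation}\label{eq:C}
\frac{f(x)g(y)-f(a)g(b)}{(f(x)-f(a))(g(y)-g(b))}\ \ge\ \frac1p\,\frac{xy-ab}{(x-a)(y-b)}
\quad\text{for all active }x,y.
\end{equation}

\begin{theorem}\label{th:two}
Assume that the maximum defining $h$ is attained, and that $h$ is continuous, non-decreasing and geometrically concave. In {\rm(U)}, {\rm(L)} and {\rm(E)}, put $\lambda_j(f(A)g(B))$ on the left and $h(\lambda_j(AB))$ on the right. Then:
\begin{itemize}
\item[(a)] {\rm(U)} holds if and only if \eqref{eq:C} holds at every regular $t$ with $p>1$;
\item[(b)] {\rm(L)} holds if and only if \eqref{eq:C} holds at every regular $t$ with $0<p<1$;
\item[(c)] {\rm(E)} holds if and only if \eqref{eq:C} holds at every regular $t$ with $p>0$.
\end{itemize}
It makes no difference whether \eqref{eq:C} is required for one contact pair of each $t$ or for all of them. Each inequality holds as soon as it is true for $n=2$, and {\rm(U)} and {\rm(L)} together imply {\rm(E)}.
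\end{theorem}
The assumptions on $h$ are met, for instance, by any two non-decreasing geometrically concave functions on compact intervals.

Finally, one can admit non-monotone $f$ by first sorting the numbers $f^2(s_j)$ in non-increasing order. I refer to the resulting inequalities as \emph{sorted}. For geometrically concave $f$, call a value $v<\sup f$ of $f$ a \emph{regular level} if all solutions of $f(a)=v$ are regular points. There are one or two solutions, at most one of positive slope and at most one of negative slope.

\begin{theorem}\label{th:sorted}
Let $f$ be any continuous positive function on $I$. The sorted inequality {\rm(E)} holds if and only if $f$ is geometrically concave and
\begin{equation}\label{eq:N}
z\big(f(x)/v\big)\,\Big|\sum_{a:\,f(a)=v}\xi_a\Big|^2\le\sum_{a:\,f(a)=v}p_f(a)\,z(x/a)\,|\xi_a|^2
\end{equation}
for every regular level $v$, all $x\in I$ and all complex $\xi_a$. It holds as soon as it is true for $n\le3$.
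\end{theorem}
An example is $f(x)=x(1-x)$ on $(0,1)$. On the whole half-line there are no non-monotone examples, even for (U).

\begin{proposition}\label{prop:half}
For $I=(0,\infty)$, the sorted inequality {\rm(U)} holds if and only if $f$ is monotone and geometrically concave, with $|p_f|\le1$ at all regular points.
\end{proposition}

Two cases are not settled here: the sorted form of (U) for non-monotone functions on a proper subinterval, and the sorted form of \eqref{eq:R} for non-monotone functions. An example at the end of Section \ref{sec:proof} shows that the latter is not decided by $2\times2$ matrices.

\section{Proofs}\label{sec:proof}
I begin with Theorem \ref{th:two}. Let $t$ be a regular point of $h$ with slope $p$, and let $(a,b)$ be a contact pair. Geometric concavity gives $h(u)\le h(t)(u/t)^p$ for all $u\in IJ$. Since $f(x)g(b)\le h(xb)$ and $f(a)g(y)\le h(ay)$, it follows that
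\begin{equation}\label{eq:supp}
f(x)\le f(a)(x/a)^p,\qquad g(y)\le g(b)(y/b)^p.
\end{equation}
If $p>0$, every $x<a$ and every $y<b$ is therefore active. For $p>0$ and active $x,y$ define
$$
V(x)=\frac1{z(f(x)/f(a))}-\frac1{p\,z(x/a)},\qquad
W(y)=\frac1{z(g(y)/g(b))}-\frac1{p\,z(y/b)}.
$$
By the identity
$$
\frac1{z(x/a)}+\frac1{z(y/b)}=\frac{2(xy-ab)}{(x-a)(y-b)},
$$
the inequality in \eqref{eq:C} is equivalent to $V(x)+W(y)\ge0$. Half of this condition is automatic.

\begin{lemma}\label{lem:auto}
If $p>0$, $x$ and $y$ are active, and $(p-1)(xy-ab)\ge0$, then $V(x)+W(y)\ge0$. In particular, \eqref{eq:C} always holds when $p=1$.
\end{lemma}
\textit{Proof.}
Let $w(u)=\coth(pu/2)-p^{-1}\coth(u/2)$ and $w(0)=0$. This function is odd and continuous. For $u\ne0$ its derivative has the sign of $|\sinh(pu/2)|-p|\sinh(u/2)|$. Hence $w$ is non-decreasing if $p\ge1$ and non-increasing if $p\le1$.

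By \eqref{eq:supp}, $z(f(x)/f(a))\le z((x/a)^p)$, and both sides have the same sign. As $z(e^u)=\tanh(u/2)$, taking reciprocals gives $V(x)\ge w(\log(x/a))$. The same applies to $W$, so
$$
V(x)+W(y)\ge w(\log(x/a))-w(\log(b/y))\ge0.
$$
\qed

\subsection{Proof of necessity for Theorem \ref{th:two}}
Let $p>0$, let $x,y$ be active with $xy\ne ab$, and let $R_\theta$ be the rotation of the plane through the angle $\theta$. Take
$$
A=\diag(a,x),\qquad B=R_\theta\diag(b,y)R_\theta^*.
$$
Then $\det AB=abxy$ and $\trace AB=ab+xy-(x-a)(y-b)\sin^2\theta$. The eigenvalue of $AB$ that tends to $ab$ as $\theta\to0$ is therefore
$$
ab\,(1+\rho\theta^2+O(\theta^4)),\qquad \rho=\frac{(x-a)(y-b)}{xy-ab}.
$$
Suppose that $f(x)g(y)-f(a)g(b)$ is non-zero and has the sign of $xy-ab$. The same formula gives an eigenvalue $h(t)(1+\tilde\rho\theta^2+O(\theta^4))$ of $f(A)g(B)$, where
$$
\tilde\rho=\frac{(f(x)-f(a))(g(y)-g(b))}{f(x)g(y)-f(a)g(b)}.
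$$
For small $\theta$, both of these eigenvalues have index $j=1$ if $xy<ab$, and index $j=2$ if $xy>ab$. The inequality $\lambda_j(f(A)g(B))\le h(\lambda_j(AB))$ thus implies $\tilde\rho\le p\rho$. Since $\rho$ and $\tilde\rho$ have the same sign, this gives $1/\tilde\rho\ge1/(p\rho)$, which is the inequality in \eqref{eq:C}.

Assume (U) for $n=2$, and let $p>1$. By Lemma \ref{lem:auto} only $xy<ab$ has to be considered. In that case $f(x)g(y)<f(a)g(b)$ by \eqref{eq:supp}, and the argument above applies with $j=1$.

Assume (L) for $n=2$, and let $0<p<1$. Now only $xy>ab$ has to be considered. If $f(x)g(y)>f(a)g(b)$, the argument applies with $j=2$. Otherwise $x-a$ and $y-b$ have opposite signs. The left side of \eqref{eq:C} is then non-negative and the right side is negative.

If (U) and (L) are both true for $n=2$, in particular if (E) is, then \eqref{eq:C} holds for all $p\ne1$. The case $p=1$ is covered by Lemma \ref{lem:auto}. The contact pair was arbitrary throughout.
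\qed

\subsection{Proof of sufficiency for Theorem \ref{th:two}}
There are two ingredients. The first bounds a single eigenvalue by means of \eqref{eq:C}. The second bounds a group of eigenvalues by means of \eqref{eq:supp}.

Write $n_+(H)$ and $n_-(H)$ for the numbers of positive and negative eigenvalues of a Hermitian matrix $H$. Two positive definite matrices $P$ and $Q$ can be diagonalised by one congruence. By Sylvester's law,
\begin{equation}\label{eq:inv}
Q^{-1}-P^{-1}\ \text{ has the same inertia as }\ P-Q.
\end{equation}

\begin{lemma}\label{lem:inertia}
For $a,b>0$, the matrix $z(A/a)+z(B/b)$ has as many positive (negative) eigenvalues as $AB$ has eigenvalues above (below) $ab$.
\end{lemma}
\textit{Proof.}
By scaling, take $a=b=1$. We have
$$
z(A)+z(B)=2\big((1+B^{-1})^{-1}-(1+A)^{-1}\big).
$$
By \eqref{eq:inv} this has the inertia of $A-B^{-1}$, which is congruent to $B^{1/2}AB^{1/2}-1$.
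\qed

\begin{proposition}\label{prop:single}
Let $t=\lambda_j(AB)$ be a regular point of $h$. Suppose that $p=0$, or that $p>0$ and \eqref{eq:C} holds for some contact pair. Then $\lambda_j(f(A)g(B))\le h(t)$.
\end{proposition}
\textit{Proof.}
If $p=0$, then $f\le f(a)$ and $g\le g(b)$ by \eqref{eq:supp}, and the claim is clear. Let $p>0$. By \eqref{eq:C} there is a real $\gamma$ such that $V(x)\ge\gamma$ for all active eigenvalues $x$ of $A$, and $W(y)\ge-\gamma$ for all active eigenvalues $y$ of $B$. Exchanging $(f,A)$ and $(g,B)$ if necessary, we may assume $\gamma\ge0$.

For an eigenvalue $x$ of $A$ put $\xi=p\,z(x/a)$ and $\sigma=z(f(x)/f(a))$. I claim that
\begin{equation}\label{eq:sx}
1+\gamma\xi>0,\qquad \sigma\le\frac{\xi}{1+\gamma\xi}.
\end{equation}
If $x$ is not active, then $\sigma\le0\le\xi$ and this is clear. If $x$ is active, then $\sigma$ and $\xi$ have the same sign and $1/\sigma\ge(1+\gamma\xi)/\xi$. For $\xi<0$ this forces $1+\gamma\xi>0$, and for $\xi>0$ that is automatic. Taking reciprocals proves \eqref{eq:sx}.

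For an eigenvalue $y$ of $B$ put $\eta=\min\{p\,z(y/b),\,1/(1+\gamma)\}$ and $\tau=z(g(y)/g(b))$. Then $1-\gamma\eta>0$, and
\begin{equation}\label{eq:ty}
\tau\le\frac{\eta}{1-\gamma\eta}.
\end{equation}
Indeed, if $\eta=1/(1+\gamma)$, the right side equals $1$, whereas $\tau<1$. Otherwise the argument for \eqref{eq:sx} applies with $-\gamma$ in place of $\gamma$.

Let $X,S$ be the functions of $A$ defined by $\xi,\sigma$, and let $Y,T$ be the functions of $B$ defined by $\eta,\tau$. By \eqref{eq:sx} and \eqref{eq:ty},
$$
S+T\le X(1+\gamma X)^{-1}+Y(1-\gamma Y)^{-1}.
$$
For $\gamma=0$ the right side is $X+Y$. For $\gamma>0$ it equals $\gamma^{-1}\big((1-\gamma Y)^{-1}-(1+\gamma X)^{-1}\big)$, which has the inertia of $X+Y$ by \eqref{eq:inv}. Since $Y\le p\,z(B/b)$, Lemma \ref{lem:inertia} gives
$$
n_+(S+T)\le n_+(X+Y)\le n_+\big(z(A/a)+z(B/b)\big)\le j-1.
$$
By the same lemma, $n_+(S+T)$ is the number of eigenvalues of $f(A)g(B)$ above $f(a)g(b)=h(t)$.
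\qed

The second ingredient is a form of the ALT inequality in which every eigenvalue has its own exponent.

\begin{proposition}\label{prop:powers}
Suppose that either
\begin{itemize}
\item[(i)] $K=\{1,\ldots,m\}$ and $0\le p_1\le\ldots\le p_m\le1$, or
\item[(ii)] $K=\{m,\ldots,n\}$ and $1\le p_m\le\ldots\le p_n$.
\end{itemize}
Let $\phi,\psi$ be positive functions on the spectra of $A$ and $B$, with $\phi(x)\le\alpha_jx^{p_j}$ and $\psi(y)\le\beta_jy^{p_j}$ for all $j\in K$. Then
$$
\prod_{j\in K}\lambda_j(\phi(A)\psi(B))\le\prod_{j\in K}\alpha_j\beta_j\,\lambda_j^{p_j}(AB).
$$
\end{proposition}
\textit{Proof.}
Use induction on the size of $K$, the empty set being trivial. Let $q=p_m$. If $q=0$, all exponents vanish and the bound holds factor by factor. Otherwise put $P=\phi^{1/q}(A)$ and $Q=\psi^{1/q}(B)$. Then
\begin{equation}\label{eq:step}
\prod_{j\in K}\lambda_j(P^qQ^q)\le\prod_{j\in K}\lambda_j^q(PQ).
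\end{equation}
In case (i) this is \eqref{eq:ALT}. In case (ii) it follows from the opposite inequality for the first $m-1$ eigenvalues and the equality of the determinants.

Now $P\le\alpha_m^{1/q}A$ and $Q\le\beta_m^{1/q}B$. Each eigenvalue of a product of two positive definite matrices is monotone in both factors, by Weyl's monotonicity principle \cite{bhatia}. Hence
$$
\lambda_m(PQ)\le(\alpha_m\beta_m)^{1/q}\lambda_m(AB).
$$
The functions $\phi^{1/q},\psi^{1/q}$ satisfy the hypotheses for $K\setminus\{m\}$, with exponents $p_j/q$ and constants $\alpha_j^{1/q},\beta_j^{1/q}$. The induction hypothesis thus bounds the product of the remaining $\lambda_j(PQ)$. Inserting both bounds in \eqref{eq:step} finishes the proof.
\qed

We can now prove sufficiency. By continuity we may assume that the spectrum of $A$ lies in the interior of $I$. The function $h$ has only countably many points that are not regular. After multiplying $A$ by a suitable number close to $1$, we may therefore also assume that every $t_j=\lambda_j(AB)$ is regular.

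Let $p_j=p_h(t_j)$. Geometric concavity gives $0\le p_1\le\ldots\le p_n$. Choose contact pairs $(a_j,b_j)$ and put $\alpha_j=f(a_j)a_j^{-p_j}$ and $\beta_j=g(b_j)b_j^{-p_j}$. By \eqref{eq:supp}, $f$ and $g$ obey the bounds required in Proposition \ref{prop:powers}, and $\alpha_j\beta_jt_j^{p_j}=h(t_j)$.

Under the condition in (a), split $\{1,\ldots,k\}$ into the initial segment where $p_j\le1$ and the rest. Proposition \ref{prop:powers}(i) bounds the product over the initial segment, and Proposition \ref{prop:single} bounds each remaining factor. This proves (U).

Under the condition in (b), apply Proposition \ref{prop:powers}(ii) to the final segment of $\{k,\ldots,n\}$ where $p_j\ge1$, and Proposition \ref{prop:single} to the other indices. This proves (L).

Under the condition in (c), Proposition \ref{prop:single} applies to every index and proves (E). The last assertions of the theorem follow, because the necessity proof used only $n=2$ and derived the condition in (c) from (U) and (L).
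\qed

\subsection{Proofs of Theorems \ref{th:one} and \ref{th:rev} and Corollary \ref{cor:easy}}
Multiples of the identity show that geometric concavity is necessary in Theorem \ref{th:one}. Assume it, and apply Theorem \ref{th:two} with $g=f$. Then $h(t)=f^2(\sqrt t)$, the pair $(a,a)$ is a contact pair for $t=a^2$, and $p_h(a^2)=p_f(a)$.

If this slope is positive, then $W=V$, so \eqref{eq:C} says that $V(x)\ge0$ for all active $x$. For active $x$ this is equivalent to the inequality in \eqref{eq:M}, and for other $x$ that inequality is trivial. If the slope is zero, \eqref{eq:M} follows from \eqref{eq:supp}. This proves Theorem \ref{th:one}.

For Theorem \ref{th:rev}, put $f(x)=1/g(1/x)$. This function is non-decreasing, it is geometrically concave exactly when $g$ is geometrically convex, and $p_f(1/a)=p_g(a)$. Since $f(A^{-1})=g(A)^{-1}$, and inversion reverses the order of the eigenvalues, \eqref{eq:R} for $g$ is equivalent to (L) for $f$. Since $z(1/x)=-z(x)$, condition \eqref{eq:M} for $f$ at $1/a$ is condition \eqref{eq:Mrev} for $g$ at $a$. Now apply Theorem \ref{th:one}(b).

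For the corollary, rescale so that $a=1$ and the function has the value $1$ there. Its tangent line is $1+p(x-1)$, where $p$ is the slope. Wherever this is positive,
$$
z\big(1+p(x-1)\big)-p\,z(x)=\frac{p(1-p)(x-1)^2}{(2+p(x-1))(x+1)}.
$$
A concave $f$ lies below its tangent, which gives \eqref{eq:M} for $p>1$. A convex $g$ lies above its tangent, which gives \eqref{eq:Mrev} for $p<1$. The statement about (L) follows from the substitution above, and the one about (E) from Theorem \ref{th:one}.
\qed

\subsection{Proofs of Theorem \ref{th:sorted} and Proposition \ref{prop:half}}
For necessity we need a perturbation formula that allows a multiple eigenvalue.

\begin{lemma}\label{lem:pert}
Let $\Omega$ be real and antisymmetric, $K\subseteq\{1,\ldots,n\}$ and $c>0$. Let $D=\diag(d_1,\ldots,d_n)$ depend on $\theta$, in such a way that, as $\theta\to0$,
$$
d_i=c\,e^{\delta_i\theta^2+o(\theta^2)}\quad(i\in K),\qquad d_l\to c_l\in(0,\infty)\setminus\{c\}\quad(l\notin K).
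$$
Then the eigenvalues of $De^{\theta\Omega}De^{-\theta\Omega}$ that tend to $c^2$ are $c^2e^{2\mu\theta^2+o(\theta^2)}$, where $\mu$ runs through the eigenvalues of
$$
M=\diag(\delta_i)+\tfrac12\,\Omega_0Z_0\Omega_0^T.
$$
Here $Z_0=\diag(z(c_l/c))_{l\notin K}$ and $\Omega_0=(\Omega_{il})_{i\in K,\,l\notin K}$.
\end{lemma}
\textit{Proof.}
Fix a real $\nu$ that is not an eigenvalue of $M$, and let $Z=z(D/(ce^{\nu\theta^2}))$. With respect to $K$ and its complement,
$$
Z+e^{\theta\Omega}Ze^{-\theta\Omega}=
\begin{pmatrix}
\theta^2\big(\diag(\delta_i)-\nu+\Omega_0Z_0\Omega_0^T\big)+o(\theta^2)&\ \theta\,\Omega_0Z_0+o(\theta)\\
\theta Z_0\Omega_0^T+o(\theta)&2Z_0+o(1)
\end{pmatrix}.
$$
The Schur complement of the lower right block is $\theta^2(M-\nu)+o(\theta^2)$. By Lemma \ref{lem:inertia}, for small $\theta\ne0$ the number of eigenvalues of $De^{\theta\Omega}De^{-\theta\Omega}$ above $c^2e^{2\nu\theta^2}$ is $n_+(Z_0)+n_+(M-\nu)$. The first term counts the eigenvalues whose limit exceeds $c^2$. Letting $\nu$ vary gives the claim.
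\qed

\textit{Necessity in Theorem \ref{th:sorted}.}
Geometric concavity is the scalar case. Let $v$ be a regular level, with solutions $a_1,\ldots,a_m$, where $m\le2$. By continuity it suffices to prove \eqref{eq:N} when $f(x)\ne v$. Let $\mathbf 1$ be the column of $m$ ones, put $\delta_i=-\frac12z(x/a_i)$, and take
$$
A=\diag(a_1e^{\delta_1\theta^2},\ldots,a_me^{\delta_m\theta^2},x),\quad
B=e^{\theta\Omega}Ae^{-\theta\Omega},\quad
\Omega=\begin{pmatrix}0&\mathbf 1\\-\mathbf 1^T&0\end{pmatrix}.
$$
Apply Lemma \ref{lem:pert} with $D=A$ and $K=\{i\}$. It gives $M=0$, so one of the $s_j$ equals $a_ie^{o(\theta^2)}$. Thus $m$ of the numbers $f^2(s_j)$ are $v^2e^{o(\theta^2)}$, and the remaining one tends to $f^2(x)$.

Next apply the lemma with $D=f(A)$, $c=v$ and $K=\{1,\ldots,m\}$. This time
$$
2M=z(f(x)/v)\,\mathbf 1\mathbf 1^T-\diag\big(p_f(a_i)\,z(x/a_i)\big).
$$
The $m$ entries that tend to $v^2$ occupy the same positions in the two sorted lists. The sorted inequality (E) therefore forces $M\le0$, which is \eqref{eq:N}.

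\textit{Sufficiency in Theorem \ref{th:sorted}.}
Let $v$ be a regular level. For each solution $a$ of $f(a)=v$ put
$$
Z_a=p_f(a)\big(z(A/a)+z(B/a)\big),\qquad\text{and let}\qquad T=z(f(A)/v)+z(f(B)/v).
$$
Apply \eqref{eq:N} coordinatewise in an eigenbasis of $A$, do the same in an eigenbasis of $B$, and add. For any vectors $u_a$, with $u=\sum_au_a$, this yields
$$
\langle u,Tu\rangle\le\sum_a\langle u_a,Z_au_a\rangle.
$$
Take each $u_a$ in the negative spectral subspace of $Z_a$. Unless all $u_a$ vanish, the right side is negative. So these subspaces form a direct sum on which $T$ is negative definite, and $n_-(T)\ge\sum_an_-(Z_a)$.

By Lemma \ref{lem:inertia}, $n_-(Z_a)$ counts the $s_j$ below $a$ if $p_f(a)>0$, and those above $a$ if $p_f(a)<0$. Hence $\sum_a n_-(Z_a)$ is the number of indices with $f(s_j)<v$. By the same lemma, $f(A)f(B)$ has at least this many eigenvalues below $v^2$.

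Let $v_j$ be the $j$th largest of the numbers $f(s_1),\ldots,f(s_n)$. We have shown that $\lambda_j(f(A)f(B))<v^2$ for every regular level $v>v_j$. If $v_j<\sup f$, all but countably many numbers in $(v_j,\sup f)$ are regular levels, so $\lambda_j(f(A)f(B))\le v_j^2$. If $v_j=\sup f$, this bound is trivial.
\qed

To check the example $f(x)=x(1-x)$, let $0<a<b=1-a$ and $v=ab$. The two coefficients on the right of \eqref{eq:N} are
$$
P=\frac{b-a}{b}\,\frac{x-a}{x+a},\qquad Q=\frac{b-a}{a}\,\frac{b-x}{b+x}.
$$
Direct calculation gives
$$
P+Q=\frac{(b-a)^2(f(x)+v)}{v(x+a)(x+b)}>0,\qquad \frac{PQ}{P+Q}=z(f(x)/v).
$$
The right side of \eqref{eq:N} therefore exceeds the left by $|P\xi_a-Q\xi_b|^2/(P+Q)\ge0$.

\textit{Proof of Proposition \ref{prop:half}.}
Geometric concavity is again necessary. If $f$ is geometrically concave on $(0,\infty)$ but not monotone, it tends to $0$ at both ends. Take $A=\diag(1,\varepsilon)$ and $B=R_{\pi/4}\diag(1,1/\varepsilon)R_{\pi/4}^*$, and let $\varepsilon\to0$. Then $\det AB=1$ and $\trace AB\to\infty$, so $f(s_1)$ and $f(s_2)$ tend to $0$. But $\lambda_1(f(A)f(B))\to f^2(1)/2$, and the inequality fails.

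So $f$ must be monotone. The sorted inequality is unchanged when $f(x)$ is replaced by $f(1/x)$ and both matrices are inverted. We may thus take $f$ non-decreasing, and the claim is the case $\inf I=0$ of Theorem \ref{th:one}(a).
\qed

Finally, here is the example promised in Section \ref{sec:main}. Let $g(x)=\max(x,1/x)$ on $(0,\infty)$. The sorted form of \eqref{eq:R} is true for $n=2$. For $k=1$ this follows from $g(x)\ge x$ and $g(x)\ge1/x$. For $k=2$ it follows from the convexity of $|\cdot|$ and the majorisation $\log\lambda(AB)\prec\log\lambda(A)+\log\lambda(B)$ \cite[Corollary III.4.6]{bhatia}.

For $n=3$, let $L>16$ and $A=\diag(L,1/L,1)$. Let $B$ have the eigenvalues $L$, $1/L$ and $1$, the first two with eigenvectors $(1,1,\sqrt2)/2$ and $(1,1,-\sqrt2)/2$. Then $s_1^2\ge L^2/4$ and $s_3^{-2}\ge L^2/4$. However, $g(A)$ and $g(B)$ commute, and their product has the eigenvalues $L^2,L,L$. Since $L^4/16>L^3$, the inequality fails for $k=2$.

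\section{Applications}\label{sec:app}
The application given in \cite{aud} is the trace inequality $\trace f(A)f(B)\le\trace f^2(C)$ for $f(x)=1-e^{-x}$ and $C=(A^{1/2}BA^{1/2})^{1/2}$, which complements the Golden-Thompson inequality. It turns out to be true for each eigenvalue separately.

\begin{theorem}
For $A,B\ge0$ and every $j$,
$$
\lambda_j\big((1-e^{-A})(1-e^{-B})\big)\le\lambda_j\big((1-e^{-C})^2\big).
$$
\end{theorem}
\textit{Proof.}
By continuity, take $A,B>0$. The function $f(x)=1-e^{-x}$ is increasing and concave. It is geometrically concave because its slope $x/(e^x-1)$ decreases. The derivative of $1/f(1/x)$ is $(u/\sinh u)^2$ with $u=1/(2x)$, and this increases with $x$. Corollary \ref{cor:easy}(a) gives (E).
\qed

The second application uses two different functions and yields a H\"older inequality for the singular values $\sigma_j$.

\begin{theorem}
Let $X,Y\ge0$ and $r,r'>1$, with $1/r+1/r'=1$. Then, for every $j$,
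$$
1+\sigma_j(XY)\le\sigma_j\big((1+X^r)^{1/r}(1+Y^{r'})^{1/r'}\big).
$$
\end{theorem}
\textit{Proof.}
By symmetry and continuity, take $r'\ge2$ and $X,Y>0$. On $(0,\infty)$ let
$$
f(x)=(1+x^{-r/2})^{-2/r},\qquad g(y)=(1+y^{-r'/2})^{-2/r'}.
$$
The scalar H\"older inequality gives $h(t)=(1+t^{-1/2})^{-2}$, with contact when $a^r=b^{r'}$. The slope $p=1/(1+\sqrt t)$ is positive and decreasing, so Theorem \ref{th:two} applies. By \eqref{eq:supp}, $p_f(a)=p_g(b)=p$.

Rescale so that $a=b=f(a)=g(b)=1$. The function $f$ is concave and $1/g(1/y)$ is convex. Hence $f(x)-1\le p(x-1)$ and $1/g(y)-1\ge p(1/y-1)$. For active $x$ and $y$ it follows that
\begin{align*}
V(x)&=1-\frac1p+\frac2{f(x)-1}-\frac2{p(x-1)}\ \ge\ 1-\frac1p,\\
W(y)&=\frac1p-1-\frac2{1/g(y)-1}+\frac2{p(1/y-1)}\ \ge\ \frac1p-1.
\end{align*}
So \eqref{eq:C} holds, and therefore so does (E). Taking $A=X^{-2}$ and $B=Y^{-2}$ gives the result.
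\qed

Replace $X$ by $\varepsilon^{1/r}X$ and $Y$ by $\varepsilon^{1/r'}Y$, and expand to first order in $\varepsilon$. This recovers Ando's matrix Young inequality $\sigma_j(XY)\le\lambda_j(X^r/r+Y^{r'}/r')$ \cite{ando}, whose case $r=2$ is due to Bhatia and Kittaneh \cite{BK}.

\begin{thebibliography}{99}
\bibitem{ando} T. Ando, Matrix Young inequalities, Oper. Theory Adv. Appl. 75 (1995) 33--38.
\bibitem{araki} H. Araki, On an inequality of Lieb and Thirring, Lett. Math. Phys. 19 (1990) 167--170.
\bibitem{aud} K.M.R. Audenaert, An Araki-Lieb-Thirring inequality for geometrically concave and geometrically convex functions, arXiv:1204.3418 (2012).
\bibitem{AB} J.S. Aujla and J.-C. Bourin, Eigenvalue inequalities for convex and log-convex functions, Linear Algebra Appl. 424 (2007) 25--35.
\bibitem{bhatia} R. Bhatia, Matrix Analysis, Springer, New York, 1997.
\bibitem{BK} R. Bhatia and F. Kittaneh, On the singular values of a product of operators, SIAM J. Matrix Anal. Appl. 11 (1990) 272--277.
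\bibitem{BL} J.-C. Bourin and E.-Y. Lee, Matrix inequalities from a two variables functional, arXiv:1511.06977 (2015).
\bibitem{hiai16} F. Hiai, A generalization of Araki's log-majorization, arXiv:1601.01715 (2016).
\bibitem{hiai24} F. Hiai, Log-majorization and matrix norm inequalities with application to quantum information, arXiv:2402.16067 (2024).
\bibitem{HKT} F. Hiai, R. K\"onig and M. Tomamichel, Generalized log-majorization and multivariate trace inequalities, Ann. Henri Poincar\'e 18 (2017) 2499--2521.
\bibitem{lieb} E.H. Lieb and W. Thirring, Inequalities for the moments of the eigenvalues of the Schr\"odinger Hamiltonian and their relation to Sobolev inequalities, in: Studies in Mathematical Physics, Princeton University Press, 1976, pp. 269--303.
\bibitem{montel} P. Montel, Sur les fonctions convexes et les fonctions sousharmoniques, J. Math. Pures Appl. 7 (1928) 29--60.
\bibitem{PSWZ} C. Paige, G.P.H. Styan, B.-Y. Wang and F. Zhang, Hua's matrix equality and Schur complements, Int. J. Inf. Syst. Sci. (2008).
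\bibitem{SBT} D. Sutter, M. Berta and M. Tomamichel, Multivariate trace inequalities, Comm. Math. Phys. 352 (2017) 37--58.
\end{thebibliography}
\end{document}
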